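\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Renewal shot noise with irregular response functions and
fractionally integrated inverse stable subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Renewal shot noise with heavy-tailed inter-shot times and a regularly
varying response function is known to converge to a fractionally
integrated inverse stable subordinator. We dispense with regular variation
of the response. Under a Riemann-type condition and a bound on the mass of
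the response on short intervals, convergence in the Skorokhod space holds
if, and only if, the integral of the response varies regularly. The bound
contains a power of a logarithm, and we find the exact threshold for that
power. For finite-dimensional distributions we give a necessary and
sufficient condition valid for all nonnegative responses. At the critical
index, where convergence in the Skorokhod space fails, we determine the
almost sure growth of the maximum.
\end{abstract}

\section{Introduction}

\subsection{Renewal shot noise with infinite mean inter-shot times}

Let $\xi_1,\xi_2,\ldots$ be independent copies of a positive random
variable $\xi$ with law $F$. Throughout the paper we assume that
$$a(t):=\mmp\{\xi>t\}\sim t^{-\alpha}\ell(t),\quad t\to\infty,$$
where $\alpha\in(0,1)$ and $\ell$ is slowly varying. Put $S_0:=0$,
$S_k:=\xi_1+\ldots+\xi_k$, $\nu(t):=\inf\{k:S_k>t\}$ and
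$U:=\sum_{k\geq0}F^{*k}$. As $\nu(t)\leq\inf\{k:\xi_k>t\}$, we have
$\me\nu(t)\leq1/a(t)$. We call $\xi$ {\it arithmetic} if it is concentrated
on $d\mz$ for some $d>0$. In that case the unit of time is chosen so that
the largest such $d$ equals $1$.

Functions on $[0,\infty)$ are extended by zero to the negative half-line.
The {\it renewal shot noise} with response function $h$ is
$$X_h(t):=\sum_{k\geq0}h(t-S_k),\quad t\geq0,$$
and its mean is $U*h$.

Let $D_\alpha$ be the subordinator with Laplace exponent
$\Gamma(1-\alpha)\lambda^\alpha$, and let
$W_\alpha(u):=\inf\{t:D_\alpha(t)>u\}$. The {\it fractionally integrated
inverse stable subordinator} is
$$Y_{\alpha,\beta}(u):=\int_{[0,\,u]}(u-y)^\beta\,\dd W_\alpha(y),\quad
u>0,\qquad Y_{\alpha,\beta}(0):=0.$$
For $\beta>-\alpha$ it is a.s.\ continuous on $[0,\infty)$ and self-similar
with index $\alpha+\beta$ (see \cite{IKMS}), and
$$\mu:=\me Y_{\alpha,\beta}(1)
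=\frac{\Gamma(1+\beta)}{\Gamma(1-\alpha)\Gamma(1+\alpha+\beta)}.$$
The symbol $\Rightarrow$ stands for weak convergence in the $J_1$-topology.
Standard facts on regular variation are taken from \cite{BGT}.

\subsection{Known limit theorems and related work}

Iksanov, Kabluchko, Marynych and Shevchenko \cite[Theorem 2.1]{IKMS} proved
the following. If $h\geq0$ is right-continuous, monotone and regularly
varying with index $\beta>-\alpha$, then
\begin{equation}\label{known}
\frac{a(t)}{h(t)}X_h(ut)\ \Rightarrow\ Y_{\alpha,\beta}(u),\quad t\to\infty,
\quad\text{on }D(0,\infty).
\end{equation}
The case $\beta\geq0$ goes back to \cite{I13}, and finite-dimensional
convergence for $\beta\in[-\alpha,0]$ to \cite{IMM}. Marynych and Verovkin
\cite{MV} observed that monotonicity is superfluous and treated random
responses with regularly varying mean. The range of $\beta$ cannot be
enlarged: for $\beta\leq-\alpha$ the paths of $Y_{\alpha,\beta}$ are not
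locally bounded \cite{IKMS}.

All these results assume that $h(ty)/h(t)$ converges, and it is then enough
to control the increments of $\nu$. We ask what is really needed of $h$. If
$h$ oscillates, or lives on a sparse set, the renewal epochs have to
average it out, and they must do so at all times $ut$ simultaneously. Local
asymptotics of $U$ cannot be relied upon, because the strong renewal
theorem may fail for $\alpha\leq1/2$, see \cite{CD}. We use \eqref{known}
for one particular $h$ and compare all other responses with that one.

Several ideas are borrowed. Theorem \ref{fdd} is modelled on the
Darling--Kac theorem \cite{DK}. Lemma \ref{expo} is a signed version of
Khas'minskii's lemma \cite{Kh}, and its self-normalized form is used in the
manner of Barlow's work on local times \cite{Ba}. Additive functionals were
controlled uniformly through their potentials in \cite{BK,MR}. Smoothing a
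function along a random path one frequency band at a time is familiar from
regularization by noise \cite{CG}. The squared logarithm behind Theorem
\ref{sharp} is akin to that for thick points of planar Brownian motion
\cite{DPRZ}. The lower bound in Theorem \ref{crit} uses the multiscale
second moment method for log-correlated fields, surveyed in \cite{Ar}.

Section \ref{main} states the results. Section \ref{sec3} contains the
basic inequality and the proof of Theorem \ref{fdd}. Theorems \ref{flt},
\ref{sharp} and \ref{crit} are proved in Sections \ref{sec4}, \ref{sec5}
and \ref{sec6}. Two analytic lemmas are deferred to the Appendix.

\section{Main results}\label{main}

Except in Section \ref{critical}, we fix $\beta>-\alpha$ and a positive
function $g$ which is regularly varying with index $\beta$, and we put
$b(t):=g(t)/a(t)$.

\subsection{Convergence in the Skorokhod space}

Let $\overline h_\delta(x)$ and $\underline h_\delta(x)$ be the supremum
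and the infimum of $h$ over the cell $[k\delta,(k+1)\delta)$, $k\in\mz$,
that contains $x$. Put $h^*:=\overline{|h|}_1$. We use two conditions.
\begin{itemize}
\item[(R)] We have
$$\inf_\delta\,\limsup_{t\to\infty}\frac1{tg(t)}\int_0^t
(\overline h_\delta(y)-\underline h_\delta(y))\,\dd y=0,$$
where $\delta$ ranges over $\{1,1/2,1/4,\ldots\}$ if $\xi$ is
nonarithmetic, and $\delta=1$ if $\xi$ is arithmetic.
\item[(M$_s$)] There is $C$ such that, for all large $t$, all $x\in[0,t]$
and all $L\in[1,t]$,
$$\int_x^{x+L}h^*(y)\,\dd y\leq C\,\frac{La(L)\,b(t)}{\log^s(2t/L)}.$$
\end{itemize}
Condition (R) plays the part of direct Riemann integrability in the key
renewal theorem. It is automatic if $h$ is constant on each $[k,k+1)$.

\begin{thm}\label{flt}
Let $h:[0,\infty)\to\mr$ be a c\`adl\`ag function which satisfies {\rm (R)}
and {\rm (M$_s$)} for some $s>2$. Then
\begin{equation}\label{conv}
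\frac{X_h(ut)}{b(t)}\ \Rightarrow\ Y_{\alpha,\beta}(u),\quad t\to\infty,
\quad\text{on }D[0,\infty)
\end{equation}
if, and only if,
\begin{equation}\label{ces}
\int_0^th(y)\,\dd y\sim\frac{tg(t)}{1+\beta},\quad t\to\infty.
\end{equation}
\end{thm}

\begin{rem}\label{examples}
By Potter's bound for $a$, condition (M$_s$) holds for every $s$ provided
that, for some $\gamma<\alpha$,
\begin{equation}\label{power}
\int_x^{x+L}h^*(y)\,\dd y\leq Cg(t)L(t/L)^\gamma,\quad 0\leq x\leq t,\
1\leq L\leq t.
\end{equation}
Every c\`adl\`ag $h=O(g)$ satisfies \eqref{power}. Indeed, if
$\max(0,-\beta)<\gamma<\alpha$, then Potter's bound gives
$h^*(y)\leq Cg(t)(t/y)^\gamma$ for $0<y\leq2t$. If $h\sim g$, then (R) and
\eqref{ces} hold too. So Theorem \ref{flt} contains \eqref{known} and its
nonmonotone version in \cite{MV}, now on $D[0,\infty)$. It also covers the
following responses, none of which varies regularly.
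\begin{itemize}
\item[(a)] $h(t)=(1+t)^\beta(1+\sin t)$ for nonarithmetic $\xi$, with
$g(t)=t^\beta$.
\item[(b)] $h(t)=\1\{\lfloor t\rfloor\text{ is prime}\}$ for any $\xi$,
with $g(t)=1/\log t$ and limit $W_\alpha$. Here \eqref{power} follows from
the Brun--Titchmarsh inequality and \eqref{ces} is the prime number
theorem.
\item[(c)] $h(t)=\1\{\lfloor t\rfloor\text{ is a square}\}$ for
$\alpha>1/2$, with $g(t)=t^{-1/2}/2$ and $\gamma=1/2$.
\end{itemize}
\end{rem}

The restriction $s>2$ is optimal, for all values of the parameters.

\begin{thm}\label{sharp}
Let $\alpha\in(0,1)$, $\beta>-\alpha$ and $g(t)=t^\beta$. There exist an
integer-valued $\xi$ and a function $h\geq0$, constant on each $[k,k+1)$,
with the following properties. Conditions {\rm (R)}, {\rm (M$_2$)} and
\eqref{ces} hold, $\me X_h(t)\sim\mu b(t)$, and the finite-dimensional
distributions in \eqref{conv} converge. Yet $X_h(ut)/b(t)$ does not
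converge weakly on $D(0,\infty)$.
\end{thm}

\subsection{Convergence of finite-dimensional distributions}

Here no side condition is needed.

\begin{thm}\label{fdd}
Let $h\geq0$ be measurable and locally bounded. The following are
equivalent as $t\to\infty$.
\begin{itemize}
\item[\rm(i)] $X_h(t)/b(t)$ converges in distribution to a random variable
which is not a.s.\ zero.
\item[\rm(ii)] $\me X_h(t)\sim c\mu b(t)$ for some $c\in(0,\infty)$.
\item[\rm(iii)] The finite-dimensional distributions of
$(X_h(ut)/b(t))_{u>0}$ converge to those of $cY_{\alpha,\beta}$ for some
$c\in(0,\infty)$.
\end{itemize}
The constants in {\rm(ii)} and {\rm(iii)} coincide.
\end{thm}

\begin{rem}\label{necessary}
For $h\geq0$, relation \eqref{conv} alone implies \eqref{ces}, and also
(M$_0$) with $h$ in place of $h^*$. Thus, for nonnegative $h$ which are
constant on each $[k,k+1)$, conditions \eqref{ces} and (M$_0$) are
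necessary, while \eqref{ces} and (M$_s$) with $s>2$ are sufficient. For
monotone $h\geq0$, relation \eqref{conv} is equivalent to $h\sim g$.
\end{rem}

One might hope that the criterion of Theorem \ref{fdd} also governs
convergence in the Skorokhod space. Theorem \ref{sharp} disproves this. We
do not have a criterion for \eqref{conv} which covers every $h$.

\subsection{The maximum at the critical index}\label{critical}

Under \eqref{conv}, the maximum of $X_h$ on $[0,t]$ is of order $b(t)$. At
the endpoint $\beta=-\alpha$ a logarithm appears. For $\lambda>0$ put
$$\Phi(\lambda):=\lambda\int_0^\infty\frac{\dd y}{(1+y)^{\lambda+1}y^\alpha}
=\frac{\Gamma(1-\alpha)\Gamma(\lambda+\alpha)}{\Gamma(\lambda)},\qquad
\kappa_\alpha:=\min_{\lambda>0}\frac{\lambda+\alpha}{\Phi(\lambda)}.$$

\begin{thm}\label{crit}
If $h$ is c\`adl\`ag and $h(t)\sim\mmp\{\xi>t\}$, then
$$\lim_{t\to\infty}\frac1{\log t}\sup_{0\leq x\leq t}X_h(x)=\kappa_\alpha
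\quad\text{a.s.}$$
\end{thm}

The limit depends on $F$ only through $\alpha$. For instance,
$\kappa_{1/2}\approx0.95$.

\section{An exponential inequality and proof of Theorem \ref{fdd}}
\label{sec3}

From now on $C$ denotes finite constants whose values may change, and
$$h_0(x):=(1+\lfloor x\rfloor)^\beta,\quad x\geq0,\qquad
b_0(t):=t^\beta/a(t).$$
By \eqref{known}, $X_{h_0}(ut)/b_0(t)\Rightarrow Y_{\alpha,\beta}(u)$ on
$D(0,\infty)$. For $t>0$ and $f:\mr\to\mr$ put
$$Z_f(x):=\sum_{k<\nu(t)}f(x-S_k),\quad x\in\mr,$$
suppressing $t$ in the notation. If $f$ vanishes on $(-\infty,0)$, then
$Z_f=X_f$ on $[0,t]$.

\begin{lemma}\label{expo}
Let $v$ be measurable. Suppose that $|v|\leq r$ and $f=v-v*F$ on
$(-\infty,x]$. Then, for $|\theta|\leq1/(2r)$,
$$\me\exp\big(\theta Z_f(x)-2\theta^2rZ_{|f|}(x)\big)\leq3.$$
\end{lemma}
\begin{proof}
On $(-\infty,x]$ the function $p:=1+\theta v$ takes values in $[1/2,3/2]$,
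and $p*F=p-\theta f$. Since $|1/p-1|\leq2|\theta|r$, we have
$$\log\frac p{p*F}=-\log\Big(1-\frac{\theta f}p\Big)\geq\frac{\theta f}p
\geq\theta f-2\theta^2r|f|.$$
The sequence $p(x-S_n)\prod_{k<n}\frac p{p*F}(x-S_k)$ is a positive
martingale with mean at most $3/2$. Stop it at $\nu(t)$, and use Fatou's
lemma and $p\geq1/2$.
\end{proof}

For locally bounded $f$ on $[0,\infty)$ we may take $v=U*f$. Suppose that
$|U*f|\leq r$ on $[0,x]$. The choice $\theta=1/(4r)$ gives
\begin{equation}\label{khas}
\me\exp\big(X_f(x)/(8r)\big)\leq3\quad\text{if }f\geq0.
\end{equation}
For signed $f$, let $A\geq\max(r,U*|f|(x))$. Adding the inequalities for
$\pm\theta$ and using Jensen's inequality, we get
$\theta\,\me|X_f(x)|\leq2\theta^2rA+\log6$. With $\theta=1/(2\sqrt{rA})$
this gives
\begin{equation}\label{L1}
\me|X_f(x)|\leq5\sqrt{rA}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{fdd}]
Put $m:=U*h$ and $\overline m(t):=\sup_{y\leq t}m(y)$. Plainly, (iii)
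implies (i).

\noindent{\sc (i) implies (ii)}. By \eqref{khas}, the variables
$X_h(y)/\overline m(t)$, $y\leq t$, are uniformly integrable. Suppose that
$\overline m(t_n)/b(t_n)\to\infty$ for some $t_n\to\infty$. Choose
$y_n\leq t_n$ with $m(y_n)\geq\overline m(t_n)/2$. Then $y_n\to\infty$,
because $m$ is locally bounded, and $b(y_n)=O(b(t_n))$, because $b$ has
positive index. By (i), $X_h(y_n)/\overline m(t_n)$ tends to zero in
probability, hence in mean. But its mean is at least $1/2$. So
$\overline m=O(b)$. Therefore $X_h(t)/b(t)$ is uniformly integrable for
large $t$, and its mean converges to the mean of the limit.

\noindent{\sc (ii) implies (iii)}. The previous step, applied to $h_0$,
shows that $U*h_0\sim\mu b_0$. Put $f:=h/b(t)-ch_0/b_0(t)$. Both $U*h$ and
$U*h_0$ are locally bounded and regularly varying with index
$\alpha+\beta>0$. By the uniform convergence theorem,
$\sup_{y\leq ut}|U*f(y)|\to0$ for each $u>0$. Since $h\geq0$, we also have
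$U*|f|(ut)=O(1)$. Now \eqref{L1} yields
$$\me\big|X_h(ut)/b(t)-cX_{h_0}(ut)/b_0(t)\big|\to0,$$
and (iii) follows from \eqref{known} for $h_0$.
\end{proof}

Since $U*a=1$ on $[0,\infty)$, every locally bounded $h$ satisfies
\begin{equation}\label{ident}
\int_0^th(y)\,\dd y=\int_0^t(U*h)(t-y)a(y)\,\dd y.
\end{equation}
If $U*h\sim\mu b$, the right-hand side is asymptotic to
$\mu{\rm B}(1-\alpha,1+\alpha+\beta)\,ta(t)b(t)=tg(t)/(1+\beta)$. Hence
\begin{equation}\label{abel}
U*h\sim\mu b\quad\text{implies}\quad\eqref{ces}.
\end{equation}

\begin{proof}[Proof of Remark \ref{necessary}]
By Theorem \ref{fdd}, \eqref{conv} implies $U*h\sim\mu b$, hence
\eqref{ces}. For $x,L\leq t$ we have
$$U[0,L]\int_x^{x+L}h(y)\,\dd y\leq\int_x^{x+2L}U*h(y)\,\dd y\leq CLb(t),$$
and $a(L)U[0,L]$ has a positive limit. This gives (M$_0$) for $h$. For
monotone $h$, \eqref{ces} implies $h\sim g$ by the monotone density
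theorem. The converse is contained in Remark \ref{examples}.
\end{proof}

\section{Proof of Theorem \ref{flt}}\label{sec4}

The {\it spectrum} of an integrable function is the support of its Fourier
transform. Fix a real even Schwartz function $\psi$ such that
$0\leq\widehat\psi\leq1$, $\widehat\psi=1$ on $[-1,1]$ and $\widehat\psi=0$
outside $(-2,2)$. Put
$$\psi_L:=L^{-1}\psi(\cdot/L),\qquad\eta_L:=\psi_L-\psi_{2L}.$$
The spectrum of $\eta_L$ lies in $\{1/(2L)\leq|\omega|\leq2/L\}$. Let
$\chi$ be the convolution of the Cauchy density with the Fej\'er density.
It is a probability density with spectrum in $[-1,1]$, and
$\chi(x)\asymp(1+x^2)^{-1}$. Finally, put
$\|f\|_*:=\sup_x|\int_{-\infty}^xf(y)\,\dd y|$.

\begin{lemma}\label{sup}
Let $f$ be continuous and integrable, with spectrum in $[-1/L,1/L]$.
Suppose that $f=v-v*F$ with $|v|\leq r$. Then, for $0<\theta\leq1/(2r)$,
$$\me\sup_{x\in[-t,3t]}|Z_f(x)|\leq C\Big(\theta r\,\me\sup_{x\in\mr}
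Z_{|f|}(x)+\theta^{-1}\log(2+t/L)\Big),$$
where $C$ depends on $\psi$ only.
\end{lemma}
\begin{proof}
Put $\Xi(y):=\exp(\theta|Z_f(y)|-2\theta^2rZ_{|f|}(y))$ and
$c:=\|\psi\|_1$. Lemma \ref{expo} gives $\me\Xi(y)\leq6$. Since
$Z_f=Z_f*\psi_L$, Jensen's inequality yields
$$\frac\theta c|Z_f(x)|\leq2\theta^2r\sup_yZ_{|f|}(y)
+\log\Big(\frac1c\int\Xi(y)|\psi_L(x-y)|\,\dd y\Big).$$
Replace $|\psi_L(x-y)|$ by its supremum over $x\in[-t,3t]$, whose integral
in $y$ is at most $C(1+t/L)$. Then take expectations and apply Jensen's
inequality once more.
\end{proof}

Assume (M$_s$) with $s>2$. Put $I_t:=[0,\lfloor t\rfloor+1)$ and
$$q_t:=\Big(\frac{h^*}{b(t)}+\frac{h_0}{b_0(t)}\Big)\1_{I_t},\qquad
w_t:=q_t*\chi,\qquad V_t:=\sup_{x\in\mr}Z_{w_t}(x).$$
By Remark \ref{examples}, $h_0$ satisfies (M$_s$) with $b_0$ in place of
$b$. Also, $q_t$ is constant on each $[k,k+1)$. Hence, for large $t$,
\begin{gather}
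\sup_x\int_x^{x+L}w_t(y)\,\dd y\leq\frac{CLa(L)}{\log^s(2t/L)},\quad
1\leq L\leq t,\label{w1}\\
\|w_t\|_1=\|q_t\|_1\leq Cta(t),\qquad
\|w_t\|_\infty\leq\|q_t\|_\infty\leq C\log^{-s}t,\qquad q_t\leq Cw_t.
\label{w2}
\end{gather}
Call a compact set $K$ {\it admissible} if $\widehat F\neq1$ on
$K\setminus\{0\}$. If $\xi$ is nonarithmetic, every compact set is
admissible. If $\xi$ is arithmetic, every compact subset of $(-2\pi,2\pi)$
is.

\begin{assertion}\label{chain}
Let $\varphi_t$ be continuous real functions with spectra in a fixed
admissible set $K$ and such that $|\varphi_t|\leq C_0w_t$. There are $n_0$
and $C$, which may depend on $C_0$ but not on $K$, such that for each
integer $n\geq n_0$, as $t\to\infty$,
\begin{equation}\label{chain1}
\me\sup_{x\in[-t,3t]}|Z_{\varphi_t}(x)|\leq
C2^{2^n}\frac{\|\varphi_t\|_*}{ta(t)}
+\big(C2^{-n(s/2-1)}+o(1)\big)(1+\me V_t).
\end{equation}
\end{assertion}
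\begin{proof}
Write $\varphi$ for $\varphi_t$, and let $L_j:=t2^{-j}$. Take $L^*$ from
Lemma \ref{band} and define $J$ by $L^*\leq L_J<2L^*$. For large $t$,
$$\varphi=\varphi*\psi_{L_{2^n}}+\sum_{i\geq n,\ 2^i<J}\varphi^{(i)}
+\varphi^{(\infty)},$$
where
$$\varphi^{(i)}:=\sum_{2^i<j\leq\min(2^{i+1},J)}\varphi*\eta_{L_j},\qquad
\varphi^{(\infty)}:=\varphi-\varphi*\psi_{L_J}.$$
The sum defining $\varphi^{(i)}$ telescopes. So each $\varphi^{(i)}$, and
also $\varphi^{(\infty)}$, is the convolution of $\varphi$ with a signed
measure of total variation at most $2\|\psi\|_1$. It follows that
\begin{equation}\label{dom}
\sup_xZ_{|\varphi^{(i)}|}(x)\leq CV_t,\qquad
\sup_xZ_{|\varphi^{(\infty)}|}(x)\leq CV_t.
\end{equation}

\noindent{\sc Low frequencies}. Integration by parts gives
$\|\varphi*\psi_L\|_\infty\leq\|\psi'\|_1\|\varphi\|_*/L$. Take $L=L_{2^n}$
and recall that $\me\nu(t)\leq1/a(t)$. This accounts for the first term in
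\eqref{chain1}.

\noindent{\sc Intermediate frequencies}. Let $G_L$ be as in Lemma
\ref{band}. Then $G_L-G_L*F=\eta_L$ and $G_L=G_L*\psi_{L/2}$. For
$L^*\leq L\leq t$, the rapid decay of $\psi$ and \eqref{w1} give
$$\|\varphi*G_L\|_\infty\leq\|G_L\|_1\|\varphi*\psi_{L/2}\|_\infty
\leq\frac C{La(L)}\sup_x\int_x^{x+L}w_t(y)\,\dd y\leq\frac C{\log^s(2t/L)}.$$
Therefore $\varphi^{(i)}=v-v*F$ with $v:=\sum_j\varphi*G_{L_j}$, and
$$|v|\leq C\sum_{j>2^i}j^{-s}\leq C2^{i(1-s)}=:r_i.$$
The spectrum of $\varphi^{(i)}$ lies in $[-1/L,1/L]$ for
$L=L_{2^{i+1}}/2$, and $\log(2+t/L)\leq C2^i$. Choose $\theta=2^{is/2}$.
Since $s>2$, we have $\theta r_i\leq1/2$ once $n_0$ is large. By Lemma
\ref{sup} and \eqref{dom},
$$\me\sup_{x\in[-t,3t]}|Z_{\varphi^{(i)}}(x)|\leq C2^{-i(s/2-1)}(1+\me V_t).$$
Now sum over $i\geq n$.

\noindent{\sc High frequencies}. The spectrum of $\varphi^{(\infty)}$ lies
in the compact set $K':=K\cap\{|\omega|\geq1/(2L^*)\}$, on which
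$1-\widehat F$ does not vanish. By the local form of Wiener's lemma (see
\cite[Chapter VIII]{Ka}), there is $G\in L^1(\mr)$ with
$\widehat G(1-\widehat F)=1$ on $K'$. Hence $\varphi^{(\infty)}=v-v*F$ with
$v:={\rm Re}(\varphi^{(\infty)}*G)$, and $|v|\leq C_K\log^{-s}t$ by
\eqref{w2}. Apply Lemma \ref{sup} with $\theta=\log^{s/2}t$ and a fixed $L$
depending on $K$. This term contributes
$O(\log^{1-s/2}t)(1+\me V_t)=o(1)(1+\me V_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flt}]
{\sc Step 1: a bound for the maximum}. If $x\notin[-t,3t]$ and $S_k\leq t$,
then $x-S_k$ is at distance at least $t-1$ from $I_t$, so that
$w_t(x-S_k)\leq Ca(t)/t$. Such $x$ contribute at most $C/t$ to $\me V_t$.
Apply Proposition \ref{chain} to $\varphi_t=w_t$ and $K=[-1,1]$, with a
fixed large $n$. In view of \eqref{w2} we obtain
$\me V_t\leq C+(1+\me V_t)/2$ for large $t$. As
$\me V_t\leq\|w_t\|_\infty/a(t)<\infty$, it follows that $\me V_t=O(1)$.
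Since $q_t\leq Cw_t$, we conclude that
\begin{equation}\label{max}
\me\sup_{x\leq t}X_{h^*}(x)=O(b(t)),\qquad
\me\sup_{x\leq t}X_{h_0}(x)=O(b_0(t)).
\end{equation}
Moreover, \eqref{chain1} now reads
\begin{equation}\label{chain2}
\limsup_{t\to\infty}\me\sup_{x\in[0,t]}|Z_{\varphi_t}(x)|\leq
C2^{2^n}\limsup_{t\to\infty}\frac{\|\varphi_t\|_*}{ta(t)}+C2^{-n(s/2-1)}
\end{equation}
for every $n\geq n_0$, with $C$ independent of $K$.

\noindent{\sc Step 2: necessity of \eqref{ces}}. By \eqref{max},
$U*h^*\leq Cb(t)$ on $[0,t]$. By \eqref{khas} and $|X_h|\leq X_{h^*}$, the
variables $X_h(t)/b(t)$ are uniformly integrable for large $t$. So
\eqref{conv} implies $U*h\sim\mu b$, and \eqref{abel} applies.

\noindent{\sc Step 3: comparison with $h_0$}. Assume (R) and \eqref{ces},
and put $f_t:=(h/b(t)-h_0/b_0(t))\1_{I_t}$. We claim that
\begin{equation}\label{compare}
\me\sup_{x\in[0,t]}|Z_{f_t}(x)|\to0,\quad t\to\infty.
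\end{equation}
By \eqref{ces} and the uniform convergence theorem, $\|f_t\|_*=o(ta(t))$.
Fix $\varepsilon\in(0,1)$. Let $\overline f_t$ be the step function whose
value $c_k$ on $[k\delta,(k+1)\delta)$ is the supremum of $f_t$ over this
cell. Then $|c_k|\leq q_t(k\delta)$. By (R) we can choose $\delta$ so that
$\|\overline f_t\|_*\leq\varepsilon ta(t)$ for large $t$.

{\sc Nonarithmetic case}. Take $\phi^\pm$ from Lemma \ref{major}(a) and put
$$\varphi_t(x):=\sum_{k:\,c_k>0}c_k\phi^+(x/\delta-k)
+\sum_{k:\,c_k<0}c_k\phi^-(x/\delta-k).$$
Then $\varphi_t\geq\overline f_t\geq f_t$ and
$\|\varphi_t-\overline f_t\|_1\leq3\varepsilon\|q_t\|_1$. The spectra lie
in a compact set which does not depend on $t$.

{\sc Arithmetic case}. Here $\delta=1$. Take $\phi$ from Lemma
\ref{major}(b) and put $\varphi_t(x):=\sum_kc_k\phi(x-k)$. The spectra lie
in $[-4,4]$, and $\varphi_t=\overline f_t$ on $\mz$. Hence
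$Z_{f_t}(x)\leq Z_{\varphi_t}(\lfloor x\rfloor)$. The primitive of
$\phi-\1_{[0,1)}$ decays rapidly at $\pm\infty$, so that
$\|\varphi_t-\overline f_t\|_*\leq C\|q_t\|_\infty=o(ta(t))$.

In both cases $\|\varphi_t\|_*\leq C\varepsilon ta(t)$ for large $t$, and
$$|\varphi_t(x)|\leq C\sum_k\frac{q_t(k\delta)}{1+(x/\delta-k)^2}
\leq C\sum_{j\in\mz}\frac{q_t(j)}{1+(x-j)^2}\leq C_0w_t(x).$$
These constants do not depend on $\varepsilon$ or $\delta$. Thus
\eqref{chain2} gives
$$\limsup_{t\to\infty}\me\sup_{x\in[0,t]}\max(Z_{f_t}(x),0)
\leq C2^{2^n}\varepsilon+C2^{-n(s/2-1)}.$$
Let $\varepsilon\to0$ and then $n\to\infty$. The same argument applies to
$-f_t$, which proves \eqref{compare}.

\noindent{\sc Step 4: sufficiency of \eqref{ces}}. By \eqref{max},
$$\limsup_{t\to\infty}\me\sup_{u\leq\varepsilon}X_{h_0}(ut)/b_0(t)
\leq C\varepsilon^{\alpha+\beta}.$$
Since $Y_{\alpha,\beta}$ is continuous and vanishes at $0$, relation
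\eqref{known} for $h_0$ extends to $D[0,\infty)$. Fix $T>0$ and use
\eqref{compare} with $Tt$ in place of $t$. Both $b(Tt)/b(t)$ and
$b_0(Tt)/b_0(t)$ tend to $T^{\alpha+\beta}$. Together with \eqref{max} this
shows that
$$\me\sup_{u\leq T}\big|X_h(ut)/b(t)-X_{h_0}(ut)/b_0(t)\big|\to0,$$
and \eqref{conv} follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec5}

Let $\xi$ have the generating function $1-(1-z)^\alpha$. Then $\xi\geq1$,
$a(t)\sim t^{-\alpha}/\Gamma(1-\alpha)$ and
$$U\{k\}=\frac{\Gamma(k+\alpha)}{\Gamma(\alpha)k!}\asymp(1+k)^{\alpha-1},
\quad k=0,1,\ldots$$
Note that $b=b_0$ here. We shall add to $h_0$ small multiples of indicators
of discrete Cantor sets of dimension $1-\alpha$.

\noindent{\sc Step 1: the Cantor sets}. Put $Q:=2^{1/(1-\alpha)}>2$ and
$$B_n:=\Big\{\sum_{j=1}^ne_j\lfloor Q^j\rfloor:e_j\in\{0,1\}\Big\}
\subset[0,Q^{n+1}].$$
We have $\lfloor Q^j\rfloor-\sum_{i<j}\lfloor Q^i\rfloor\geq
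Q^j(Q-2)/(Q-1)$. So the digits $e_j$ are unique, and the order on $B_n$ is
lexicographic. For $x<y$ in $B_n$ let $j(x,y)$ be the largest index at
which their digits differ. Then
$$y-x\asymp Q^{j(x,y)},\qquad U\{y-x\}\asymp2^{-j(x,y)}.$$
Consequently, an interval of length $L\geq1$ contains at most
$CL^{1-\alpha}$ points of $B_n$. Also,
\begin{equation}\label{pot}
\sum_{y\in B_n}U\{y-z\}\leq Cn,\quad z\in\mz.
\end{equation}
For $z\in B_n$ this holds because at most $2^{j-1}$ points $y$ satisfy
$j(z,y)=j$. For other $z$, use the strong Markov property at the first
visit to $B_n$.

\noindent{\sc Step 2: many visits}. For $z\in B_n$ put
$N_z:=\#\{i\geq1:z+S_i\in B_n\}$. We claim that, for some $c>0$ and all
large $n$, there is $z=z_n\in B_n$ with
\begin{equation}\label{visits}
\mmp\{N_z\geq cn^2\}\geq2^{-n}.
\end{equation}
Let $j_1,\ldots,j_k\in\{1,\ldots,n\}$ be distinct. The number of tuples
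$x_0<\ldots<x_k$ in $B_n$ with $j(x_{i-1},x_i)=j_i$ for all $i$ equals
$2^n\prod_i2^{j_i-2}$. This follows by induction on $k$, the case $k=0$
being trivial. Indeed, let $j=j_l$ be the largest of the $j_i$. The digits
above $j$ are common to all points and can be chosen in $2^{n-j}$ ways. The
$j$th digit is $0$ for $x_0,\ldots,x_{l-1}$ and $1$ for the other points.
The lower digits of these two groups form two tuples of the same kind in
$B_{j-1}$.

For $1\leq k\leq n/2$ there are at least $(n/2)^k$ choices of
$(j_1,\ldots,j_k)$. Hence
$$2^{-n}\sum_{z\in B_n}\me N_z^k\geq2^{-n}k!\sum_{x_0<\ldots<x_k}
\prod_{i=1}^kU\{x_i-x_{i-1}\}\geq(c_1kn)^k$$
with $c_1>0$. Pick $z$ with $\me N_z^k\geq(c_1kn)^k$. By \eqref{pot} and
\eqref{khas}, applied to the indicator of a reflected copy of $B_n$, we
have $\me N_z^{2k}\leq(Ckn)^{2k}$. The Paley--Zygmund inequality for
$N_z^k$ gives
$$\mmp\{N_z\geq c_1kn/2\}\geq e^{-c_2k}$$
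for some constant $c_2$. Taking $k=\lfloor\varepsilon n\rfloor$ with a
small fixed $\varepsilon$ proves \eqref{visits}.

\noindent{\sc Step 3: the response function}. Put
$K_n:=3^n\lceil Q^{n+1}\rceil$, $t_n:=\lceil K_n^{2/\alpha}\rceil$ and
$$f_n(y):=\frac{b(t_n)}{n^2}\1\{t_n-\lfloor y\rfloor\in B_n\},\qquad
f:=\sum_{n\geq1}f_n,\qquad h:=h_0+f.$$
The sequence $t_n$ grows geometrically, and $f_n$ is supported in
$[t_n/2,t_n+1]$. For $0\leq x\leq t$ and $1\leq L\leq t$,
$$\int_x^{x+L}f(y)\,\dd y\leq CL^{1-\alpha}\sum_{t_n\leq4t}
\frac{b(t_n)}{n^2}\leq C\frac{La(L)b(t)}{\log^2t}.$$
So $h$ satisfies (M$_2$), and (R) is trivial. By \eqref{pot},
$$\me X_f(t)\leq C\sum_{t_n\leq2t}b(t_n)/n=O(b(t)/\log t).$$
Hence $\me X_h\sim\mu b$. Relation \eqref{ces} follows from \eqref{abel},
and finite-dimensional convergence from Theorem \ref{fdd}.

The variable $N_z$ depends only on the first $\lceil Q^{n+1}\rceil$ steps.
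Divide the first $K_n$ steps into $3^n$ independent blocks of this length.
By \eqref{visits}, with probability tending to one some block, say the one
starting from $S_l$, satisfies
$$\#\{i>l:z_n+S_i-S_l\in B_n\}\geq cn^2.$$
Also $\mmp\{S_{K_n}\leq t_n\}\to1$. On these two events the point
$x:=t_n+S_l-z_n$ lies in $[t_n/2,2t_n]$, and $X_{f_n}(x)\geq cb(t_n)$. Thus
\begin{equation}\label{big}
\mmp\Big\{\sup_{u\in[1/2,\,2]}X_f(ut_n)\geq cb(t_n)\Big\}\to1.
\end{equation}

Suppose that $X_h(ut)/b(t)$ converged on $D(0,\infty)$. Its limit would be
the continuous process $Y_{\alpha,\beta}$, which is also the limit of
$X_{h_0}(ut)/b(t)$. The difference $X_f(ut)/b(t)$ would then be
asymptotically equicontinuous in probability on $[1/2,2]$. It tends to zero
for each fixed $u$, so it would tend to zero uniformly on $[1/2,2]$ in
probability. This contradicts \eqref{big}.\qed

\section{Proof of Theorem \ref{crit}}\label{sec6}

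Write $\kappa:=\kappa_\alpha$.

\noindent{\sc Step 1: reduction}. We have $\log S_n/\log n\to1/\alpha$ a.s.
Here the upper bound follows from the Marcinkiewicz--Zygmund law, since
$\me\xi^p<\infty$ for $p<\alpha$. The lower bound follows from
$\mmp\{S_n\leq x\}\leq e^{-na(x)}$ and the Borel--Cantelli lemma.
Consequently, $\log\nu(t)/\log t\to\alpha$ a.s.

For fixed $K$, the variable $\#\{k\geq n:S_k-S_n\leq K\}$ is distributed as
$\nu(K)$, which has finite exponential moments of all orders because
$\xi>0$. So this variable is $o(\log n)$ a.s., and therefore
$$\sup_{x\leq t}X_{\1_{[0,K]}}(x)=o(\log t)\quad\text{a.s.}$$
If $h_1\sim h_2\sim a$ and $\varepsilon>0$, then
$h_1\leq(1+\varepsilon)h_2+K\1_{[0,K]}$ for some $K$. Hence the upper and
lower limits of $\sup_{x\leq t}X_h(x)/\log t$ do not depend on the choice
of $h\sim a$. For nonincreasing $h$,
$$\sup_{x\leq t}X_h(x)=\max_{n<\nu(t)}A_n,\qquad
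A_n:=\sum_{k=0}^nh(S_n-S_{n-k}).$$
It remains to bound $\max_{n\leq N}A_n/\log N$ asymptotically from above
and from below by $\kappa/\alpha$. In each bound we may choose the
nonincreasing $h\sim a$ freely.

\noindent{\sc Step 2: upper bound}. Fix $\lambda>0$ and
$0<\theta<\Phi(\lambda)$. We have
$$1-\me(1+\xi/x)^{-\lambda}=\lambda\int_0^\infty(1+y)^{-\lambda-1}a(xy)\,\dd y.$$
By Fatou's lemma, this is at least $\theta a(x)$ for all $x\geq x_0$, say.
Take $h:=a(x_0+\cdot)$. Then
$$(1+S_n/x_0)^{-\lambda}\exp\Big(\theta\sum_{k<n}h(S_k)\Big)$$
is a supermartingale starting from $1$. By time reversal, $(A_n,S_n)$ has
the law of $(\sum_{k\leq n}h(S_k),S_n)$. Markov's inequality and a union
bound give
$$\mmp\Big\{\max_{n\leq N}A_n>y\log N,\ S_N\leq N^{1/\alpha+\varepsilon}\Big\}
\leq CN^{1+\lambda/\alpha+\lambda\varepsilon-\theta y}.$$
Apply the Borel--Cantelli lemma along $N=2^j$, and let $\varepsilon\to0$
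and $\theta\to\Phi(\lambda)$. We find that the upper limit is at most
$(\lambda+\alpha)/(\alpha\Phi(\lambda))$ a.s. Now minimize over $\lambda$.

\noindent{\sc Step 3: a single scale}. Fix $\rho\in(0,1)$. For an integer
$Q\geq3$ put $T:=\rho(\kappa/\alpha)\log Q$ and
$\tau(y):=\int_0^y(2+D_\alpha(z))^{-\alpha}\dd z$. We claim that, for large
$Q$,
\begin{equation}\label{one}
\mmp\{D_\alpha(Q)<Q^{1/\alpha},\ \tau(Q)>T\}>2/Q.
\end{equation}
By Lamperti's representation \cite{La},
$2+D_\alpha(y)=2\exp(\zeta(\tau(y)))$. Here $\zeta$ is the drift-free
subordinator whose L\'evy measure is the image of
$\alpha y^{-\alpha-1}\dd y$ under $y\mapsto\log(1+y)$. Its Laplace exponent
is $\Phi$. The definition of $\kappa$ gives
$\sup_{\lambda\geq0}(\Phi(\lambda)-\lambda/\kappa)=\alpha/\kappa$. So, by
Cram\'er's theorem,
$$\mmp\{\zeta(T)\leq T/\kappa\}=e^{-(\alpha/\kappa+o(1))T}=Q^{-\rho+o(1)},
\quad Q\to\infty.$$
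On this event, and for large $Q$, the stopping time $\sigma:=\tau^{-1}(T)$
satisfies
$$\sigma=\int_0^T(2e^{\zeta(y)})^\alpha\dd y\leq2^\alpha TQ^\rho<Q,\qquad
D_\alpha(\sigma)\leq2Q^{\rho/\alpha}<Q^{1/\alpha}/2.$$
Independently of the past at time $\sigma$, the inequality
$D_\alpha(\sigma+Q)-D_\alpha(\sigma)<Q^{1/\alpha}/2$ holds with probability
$\mmp\{D_\alpha(1)<1/2\}>0$. This proves \eqref{one}. Fix such a $Q$.

Choose $r_j$ with $Q^ja(r_j)\to1$. Then $r_j/r_{j-1}\to Q^{1/\alpha}$ and
$S_{\lfloor Q^jy\rfloor}/r_j\Rightarrow D_\alpha(y)$. Moreover,
$Q^ja(r_jy)\to y^{-\alpha}$ uniformly in $y\geq2$. Consider the events
$$H_j:=\Big\{S_{Q^j}\leq r_j,\ \sum_{k=1}^{Q^j}a(2r_{j-1}+S_k)>T\Big\}.$$
By \eqref{one} and the continuous mapping and portmanteau theorems, there
is $j_0$ such that $\mmp\{H_j\}\geq2/Q$ and $r_j\geq2r_{j-1}$ for all
$j\geq j_0$.

\noindent{\sc Step 4: lower bound}. Take $h:=a$. For $l\geq j_0-1$ put
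$$m_l:=\sum_{j=j_0}^lQ^j,\qquad\pi_l:=\prod_{j=j_0}^l\mmp\{H_j\}.$$
Let $J\geq j_0$ and $n\geq m_J$. Read the steps $\xi_n,\xi_{n-1},\ldots$
backwards, and cut them into consecutive blocks of lengths
$Q^{j_0},\ldots,Q^J$. Let $E_n$ be the event that, for every $j$, the walk
built from the block of length $Q^j$ satisfies $H_j$. Then
$\mmp\{E_n\}=\pi_J$. On $E_n$, the steps read before the block of length
$Q^j$ add up to at most $\sum_{j_0\leq i<j}r_i\leq2r_{j-1}$. As $a$ is
nonincreasing, this gives $A_n\geq(J-j_0+1)T$.

Put $M:=\sum_{m_J\leq n<2m_J}\1_{E_n}$, so that $\me M=m_J\pi_J$. If
$m_l\leq n'-n<m_{l+1}$, then the blocks of $E_{n'}$ with $j\leq l$ involve
only steps with indices greater than $n$. Hence
$\mmp\{E_n\cap E_{n'}\}\leq\pi_J\pi_l$. Since $m_{l+1}\leq2Q^{l+1}$,
$\pi_l\leq(Q/2)^{J-l}\pi_J$ and $m_J\geq Q^J$, we obtain
$$\me M^2\leq2m_J\pi_J\sum_{l=j_0-1}^{J-1}m_{l+1}\pi_l\leq4Q(\me M)^2.$$
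Thus $\mmp\{M>0\}\geq1/(4Q)$. Repeat the construction on $J$ disjoint
stretches of $2m_J$ steps. All attempts fail with probability at most
$(1-1/(4Q))^J$, which is summable in $J$. So, almost surely,
$$\max_{n\leq2Jm_J}A_n\geq(J-j_0+1)T\quad\text{for all large }J.$$
Since $\log(2Jm_J)\sim J\log Q$, the lower limit of
$\max_{n\leq N}A_n/\log N$ is at least $T/\log Q=\rho\kappa/\alpha$ a.s.
Letting $\rho\to1$ completes the proof.\qed

\section{Appendix}

We keep the notation $\psi_L$, $\eta_L$ and $\chi$ of Section \ref{sec4}.
The first lemma is our substitute for the strong renewal theorem. It
requires only weak convergence of the random walk.

\begin{lemma}\label{band}
There are $L^*\geq1$ and $C$ such that, for $L\geq L^*$, the series
$G_L:=\sum_{k\geq0}\eta_L*F^{*k}$ converges in $L^1(\mr)$ and
$\|G_L\|_1\leq C/a(L)$.
\end{lemma}
\begin{proof}
Put $\vartheta_L:=\psi_{L/2}-\psi_{4L}$ and $\vartheta:=\vartheta_1$. Then
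$\eta_L*\vartheta_L=\eta_L$ and $\int\vartheta=0$. Let $p_K$ be the density
of $D_\alpha(K)$. By scaling and continuity of translations in $L^1$,
$$\|\vartheta*p_K\|_1\leq\int|\vartheta(y)|\,
\|p_1(\cdot-yK^{-1/\alpha})-p_1\|_1\,\dd y\to0,\quad K\to\infty.$$
Fix $K\geq1$ with $\|\vartheta*p_K\|_1<1/2$, and let
$n:=\lfloor K/a(L)\rfloor$. As $L\to\infty$, $S_n/L$ converges in
distribution to $D_\alpha(K)$. The map $y\mapsto\vartheta(\cdot-y)$ is
bounded and continuous with values in $L^1$. Hence
$$\|\vartheta_L*F^{*n}\|_1=\|\me\vartheta(\cdot-S_n/L)\|_1\to
\|\vartheta*p_K\|_1,$$
and the left-hand side is at most $1/2$ for $L\geq L^*$, say. For
$0\leq i<n$ and $j\geq0$ we then have
$$\|\eta_L*F^{*(jn+i)}\|_1=\|\eta_L*(\vartheta_L*F^{*n})^{*j}*F^{*i}\|_1
\leq2^{-j}\|\eta_1\|_1.$$
Summation gives $\|G_L\|_1\leq2n\|\eta_1\|_1$.
\end{proof}

\begin{lemma}\label{major}
{\rm(a)} For each $\varepsilon\in(0,1)$ there are continuous integrable
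functions $\phi^\pm$ with compact spectra such that
$$\phi^-\leq\1_{[0,1)}\leq\phi^+,\qquad
\|\phi^\pm-\1_{[0,1)}\|_1\leq3\varepsilon,\qquad|\phi^\pm|\leq C\chi,$$
where $C$ does not depend on $\varepsilon$.

\noindent{\rm(b)} There is a real Schwartz function $\phi$ with spectrum in
$[-4,4]$ such that $\int\phi=1$, $\phi(0)=1$ and $\phi(k)=0$ for all
integers $k\neq0$.
\end{lemma}
\begin{proof}
(a) Choose smooth functions $0\leq\rho^-\leq\1_{[0,1)}\leq\rho^+\leq1$,
supported in $[-1,2]$, with $\int(\rho^+-\rho^-)\leq\varepsilon$. As
$L\to0$, $\rho^\pm*\psi_L\to\rho^\pm$ in the Schwartz space. So
$|\rho^\pm*\psi_L-\rho^\pm|\leq\varepsilon\chi$ for small $L$, and the
functions $\phi^\pm:=\rho^\pm*\psi_L\pm\varepsilon\chi$ have the required
properties.

(b) Take $\phi(x):=\frac{\sin\pi x}{\pi x}\,\psi(x/4)/\psi(0)$. Its Fourier
transform is the convolution of $\1_{[-\pi,\pi]}$ with a probability
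density supported in $[-1/2,1/2]$.
\end{proof}

\end{document}
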